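# Equilibration of the Metropolis algorithm for the Ising model from ordered and random starts

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many Metropolis sweeps are needed to equilibrate the Ising model on a periodic $d$-dimensional lattice at high temperature, starting from all spins up or from independent random spins. For $d\ge3$, the random start is asymptotically exactly twice as fast. For $d=2$, it is strictly less than twice as fast, because the Metropolis rule binds pairs of excitations. A random-walk criterion separates the two cases. We also show that a short cooling pulse cancels the bound pair and restores the factor of two. All results are analytic, and no simulations are reported.

## 1 Introduction

The initial states of a Monte Carlo simulation usually belong to one of two classes. An ordered start breaks the up-down symmetry, so the simulation must wait for the magnetization to decay. A random start respects that symmetry, so only even correlations have to relax. If even correlations behave as pairs of independent magnetic excitations, the second start should be twice as fast as the first.

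Shekaari and Jafari [1] argue that the Metropolis algorithm [2] drives the two- and three-dimensional Ising models to the canonical distribution. They give no rate, accept either start, and choose the equilibration length by inspecting the energy. The sharpest earlier results that we know are those of Lubetzky and Sly, in continuous time. They found the equilibration time from the ordered start [3,4] and asked how much a random start gains [4]. For heat-bath dynamics on a ring, they proved that the gain is exactly two [4,6]. On bounded-degree graphs, they proved that it is at least $2-\epsilon_\beta$, where $\epsilon_\beta\to0$ as $\beta\to0$ [5].

Here we determine the gain for the Metropolis algorithm in every dimension $d\ge2$ at small $\beta$. The error $\epsilon_\beta$ can be removed for $d\ge3$. It cannot be removed for $d=2$, where we compute its leading term.

Several tools are borrowed. The estimates on Fourier coefficients follow Holley and Stroock [7], and the one-particle construction follows Minlos [8]. That a weak attraction binds in two dimensions is classical [9], and bound pairs are known for transfer matrices [10] and for continuous-spin dynamics [11]. The persistence of the Gibbs property under high-temperature dynamics is due to [12]. The comparison of increasing densities comes from [13], and the cancellation of a slow mode by precooling from [14].

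We work on $V=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ spins $\sigma_x=\pm1$, zero field, and

$$H(\sigma)=-\sum_{\langle xy\rangle}\sigma_x\sigma_y,\qquad \pi(\sigma)\propto e^{-\beta H(\sigma)}.\tag{1}$$

## 2 Theory

Let $S_x$ be the sum of the spins adjacent to $x$. One Metropolis attempt selects $x$ uniformly and flips it with probability

$$c_x=\min\{1,e^{-2\beta\sigma_xS_x}\}=e^{-\beta\sigma_xS_x-\beta|S_x|}.\tag{2}$$

A sweep is $N$ attempts, as in the Python codes of [1]. Let $K$ be the transition matrix of one attempt, and fix $\alpha\in(0,1)$. The equilibration time of an initial law $\mu$, in sweeps, is

$$\tau_\mu=\min\{n/N:\ \|\mu K^n-\pi\|_{\rm TV}\le\alpha\}.$$

We write $\tau_+$ for the all-up start and $\tau_U$ for the uniform law $U$.

Two quantities enter the result. The first is $a=U[|S_x|]=2d\binom{2d}{d}4^{-d}$, which equals $3/2$ for $d=2$ and $15/8$ for $d=3$. The second is $p(s)=\mathbb E[(1+s)^{-T}]$, where $T$ is the time at which simple random walk on $\mathbb Z^d$, started next to the origin, first hits it. For $d=2$, the function $p$ decreases strictly from 1 to 0, so there is a unique $s_*>0$ with $p(s_*)=2/3$.

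**Theorem.** *For each $d\ge2$ there is $\beta_0>0$ such that the following hold for $0<\beta<\beta_0$ as $L\to\infty$.*

*(i) There is $\lambda=\lambda(\beta,L)$ such that*
$$\tau_+=\frac{\ln N}{4\lambda}+O(1),\qquad \lambda=1-(2d+a)\beta+O(\beta^2).\tag{3}$$

*(ii) If $d\ge3$, then*
$$\tau_U=\frac{\ln N}{8\lambda}+O(\ln\ln N).\tag{4}$$

*(iii) If $d=2$, then*
$$\tau_U=\frac{\ln N}{4\gamma}+O(1),\qquad \gamma=2\lambda-8s_*\beta+O(\beta^2).\tag{5}$$
*In particular, $\tau_+/\tau_U=2-8s_*\beta+O(\beta^2)$ for large $L$, which is strictly less than 2.*

*(iv) If $d=2$, there is $t_1\in(0,\ln(1/\beta))$, depending on $L$, with the following property. Start from $U$ and make a Poisson number of attempts, of mean $Nt_1/2$, at inverse temperature $2\beta$. The resulting law $\mu$ satisfies $\tau_\mu\le(\ln N)/(8\lambda)+O(1)$.*

The continuous-time counterpart of (i) is known [3,4]. Parts (ii)–(iv) are the new results.

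The errors $O(1)$ and $O(\ln\ln N)$ in the theorem may depend on $d$, $\beta$ and $\alpha$. All other constants depend only on $d$, unless they carry a subscript $\beta$. Throughout, $\beta$ is small and $L$ is large depending on $\beta$.

The Green function of the square lattice expresses $s_*$ through the complete elliptic integral $\mathbf K$:

$$\frac2\pi\,\mathbf K\Big(\frac1{1+s_*}\Big)=\frac{3(1+s_*)}{1+3s_*}.\tag{6}$$

The logarithmic approximation of $\mathbf K$ gives $s_*\approx8e^{-3\pi}\approx6.5\times10^{-4}$. The proofs do not use this value.

### 2.1 The Metropolis operator

Put $\mathcal L=\frac N2(I-K)$ and $P_t=e^{-t\mathcal L}$. Thus $P_t$ makes a Poisson number of attempts with mean $Nt/2$, and a sweep corresponds to two units of $t$. The operator $\mathcal L$ is self-adjoint in $L^2(\pi)$.

Let $\sigma^x$ be $\sigma$ flipped at $x$, and set $\nabla_xf=f(\sigma^x)-f(\sigma)$. Define

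$$\Gamma(f,g)=\tfrac12\sum_xc_x\nabla_xf\,\nabla_xg,\qquad \mathcal D(f,g)=\pi[f\mathcal Lg]=\tfrac12\pi[\Gamma(f,g)].$$

Then $\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf-\Gamma(f,g)$.

Expand $f=\sum_A\hat f(A)\sigma_A$, where $\sigma_A=\prod_{x\in A}\sigma_x$ has degree $|A|$. *Even* and *odd* refer to a global spin flip. *Invariant* means invariant under translations, coordinate permutations and reflections. With $b_x=1-c_x$,

$$\mathcal L=\mathcal N-\mathcal B,\qquad \mathcal N\sigma_A=|A|\sigma_A,\qquad \mathcal B\sigma_A=\sum_{x\in A}b_x\sigma_A.\tag{7}$$

The function $b_x$ is even and depends only on the set $\Lambda_x$ consisting of $x$ and its neighbors. By Eq. 2,

$$b_x=\beta\sigma_xS_x+\beta|S_x|+O(\beta^2),\tag{8}$$

$$|S_x|=a+m\sum_{\{y,z\}\subset\Lambda_x\setminus\{x\}}\sigma_y\sigma_z+(\text{degree}\ge4),\qquad m=\frac a{2d-1}.\tag{9}$$

To obtain $m$, note that $|j+2|+|j-2|-2|j|=4\cdot\mathbf 1_{j=0}$ for even $j$. Hence $m$ is the probability that $2d-2$ fair spins sum to zero.

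Suppose that a weight $w$ satisfies $w(A\triangle B)\le Cw(A)$ whenever $x\in A$ and $B\subset\Lambda_x$. Eqs. 7 and 8 give

$$\sum_Aw(A)\,|\widehat{\mathcal Bf}(A)|\le C\beta\sum_A|A|\,w(A)\,|\hat f(A)|.\tag{10}$$

Put $|f|_j=\sum_{A\ne\emptyset}|A|^j|\hat f(A)|$. For invariant $f$, put $\|f\|_j=|f|_j/N$, so that $|\nabla_xf|\le2\|f\|_1$ and $\mathcal D(f,f)\le N\|f\|_1^2$. For $j=0,1$, Eq. 10 yields

$$\frac{d}{dt}|P_tf|_j\le-(1-C\beta)|P_tf|_{j+1},\qquad |P_tf|_j\le e^{-q(1-C\beta)t}|f|_j,\tag{11}$$

where $q=2$ for even $f$ and $q=1$ otherwise. Derivatives of norms are right derivatives.

Two consequences are derived in Appendix A. If $f$ is invariant, and $\nu$ is either $\pi$ or $\mu P_t$ with $\mu$ a product measure, then

$$\operatorname{Var}_\nu f\le CN\|f\|_1^2.\tag{12}$$

If $\nu\propto\pi e^{\phi}$, with $\phi$ invariant and $\|\phi\|_1\le1$, then every $g$ satisfies

$$|\nu[g]-\pi[g]|\le C\|\phi\|_1|g|_0.\tag{13}$$

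In particular, $|U[g]-\pi[g]|\le C\beta|g|_0$.

### 2.2 Relaxation spectrum

Write $|y|$ for the graph distance from $0$, and $e_1$ for a unit vector. Let $\rho_x(A)=\max_{y\in A}|y-x|$ and $[f]=\sum_{A\neq\emptyset}e^{3\rho_0(A)}|\hat f(A)|$.

**Proposition 1 (single excitations).** *There is a function $u_0=\sigma_0+v_0$, symmetric about $0$, whose translates $u_x=\sigma_x+v_x$ satisfy*

$$\mathcal Lu_x=u_x-\sum_y\eta(y-x)u_y.\tag{14}$$

*Here $v_0$ is odd, contains only degrees at least 3, and has $[\mathcal Nv_0]\le C\beta$. Moreover,*
$$\eta=\beta(a\delta_0+\mathbf 1_{|y|=1})+O(\beta^2)$$
*in the norm $\sum_ye^{3|y|}|\cdot|$. The smallest nonzero eigenvalue of $\mathcal L$ on invariant functions is $\lambda=1-\sum_y\eta(y)$, with eigenfunction $u=\sum_xu_x$.*

This is proved in Appendix B. For a function $\psi$ on $V$ that is symmetric about $0$, define

$$J\psi=\sum_x\sum_{r\ne0}\psi(r)\,u_xu_{x+r}.$$

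**Proposition 2 (pairs).** *The smallest nonzero eigenvalue of $\mathcal L$ on invariant even functions is*

$$\gamma=2\lambda-4d\beta\bar s,\qquad\begin{cases}0<\bar s\le C/L,&d\ge3,\\ \bar s=s_*+O(\beta),&d=2.\end{cases}\tag{15}$$

*It has an eigenfunction $f=J\psi+z+\mathrm{const}$, with $\|\psi\|_\infty\le C$ and $\|z\|_1\le C\beta$, such that*

$$\hat f(\{0,e_1\})=2+O(\beta),\qquad U[f]=-2d\beta N(1+O(\beta)).\tag{16}$$

*For $d=2$, also $\|f\|_1\le C$ and $\mathcal D(f,f)\ge N$. In this case $\gamma$ is simple and is the only eigenvalue in $(0,2\lambda)$ on invariant even functions.*

The proof is in Appendix C. Two excitations cannot occupy the same site, which acts as a repulsion. The term $|S_x|$ in Eq. 8 lets one of them move around the other, which acts as an attraction. A bound pair forms when $a\,p(0^+)>1$, where $p(0^+)$ is the return probability of simple random walk. Among dimensions $d\ge2$, this happens only for $d=2$.

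### 2.3 Approach to the canonical distribution

Let $\chi^2(\nu)=\pi[(d\nu/d\pi)^2]-1$, so that $4\|\nu-\pi\|_{\rm TV}^2\le\chi^2(\nu)$.

**Proposition 3.** *Let $\mu\propto\pi e^{\phi_0}$, with $\phi_0$ invariant and $\|\phi_0\|_1$ below a small constant depending only on $d$. Put $(q,\theta)=(2,\gamma)$ if $\phi_0$ is even, and $(q,\theta)=(1,\lambda)$ otherwise. Then $\phi_t=\ln(d(\mu P_t)/d\pi)$ satisfies $\|\phi_t\|_1\le e^{-0.9qt}\|\phi_0\|_1$, and*

$$\ln\big(1+\chi^2(\mu P_t)\big)\le CNe^{-2\theta t}.\tag{17}$$

*If $d=2$, $\phi_0$ is even and $\mu[f]=0$, then Eq. 17 holds with $\theta=2\lambda$.*

This is proved in Appendix D.

### 2.4 A fixed number of attempts

Appendix E shows that, for every initial law $\mu$,

$$\begin{aligned}\|\mu K^n-\pi\|_{\rm TV}&\ge\|\mu P_{2n/N+2}-\pi\|_{\rm TV}-(n+N)/N^2,\\ \chi^2(\mu K^n)&\le\chi^2(\mu P_{2n/N})+e^{CN-c_\beta n},\end{aligned}\tag{18}$$

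with $c_\beta>0$. Both errors vanish when $n$ is of order $N\ln N$. It therefore suffices to prove upper bounds in $\chi^2$ and lower bounds in total variation for $P_t$, and then divide the time by two.

## 3 Simulation details

We now prove the theorem for each way of initializing a simulation. The lower bounds use Chebyshev's inequality in the following form. If the means of an observable under two laws differ by $\Delta$, and both variances are at most $v$, then the total variation distance is at least $1-8v/\Delta^2$.

### 3.1 Ordered initialization

Let $\mu_t^+$ be the law at time $t$ from all spins up. Proposition 1 gives $\mu_t^+[u]\ge\frac12Ne^{-\lambda t}$ and $\pi[u]=0$. By Eq. 12, the distance is at least $1-Ce^{2\lambda t}/N$. This is the lower bound in Eq. 3.

For the upper bound, we use that the dynamics is attractive, so $P_t$ preserves increasing functions and stochastic order [15]. A spin turns up at rate at most $1/2$, and turns down at rate at least $e^{-4d\beta}/2$. Compare it with independent spins having these two rates. At $t_0=\ln(1/\beta)$, the law $\mu_{t_0}^+$ is then dominated by an invariant product measure $\mu$ with mean spin $O(\beta)$. Proposition 3 applies to $\mu$.

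Let $F^+$ and $F$ be the densities of $\mu^+_{t_0+t}$ and $\mu P_t$ with respect to $\pi$. By reversibility, $F^+$ is proportional to $P_{t_0+t}\mathbf 1_{\{\text{all up}\}}$, so it is increasing. Hence

$$\pi[(F^+)^2]=\mu^+_{t_0+t}[F^+]\le\mu P_t[F^+]=\pi[FF^+].$$

The Cauchy–Schwarz inequality gives $\chi^2(\mu^+_{t_0+t})\le\chi^2(\mu P_t)$. Eq. 17 completes the proof of (i).

### 3.2 Random initialization

The law $U$ has $\phi_0=\beta H$, which is even. Eqs. 17 and 18 give $\tau_U\le(\ln N)/(4\gamma)+O(1)$.

Write $\mu_t=UP_t$. Since $\pi[f]=0$, Eq. 16 gives

$$|\mu_t[f]-\pi[f]|\ge\beta Ne^{-\gamma t}.\tag{19}$$

For $d=2$, Eq. 12 bounds both variances of $f$ by $CN$. This gives the matching lower bound and proves (iii).

For $d\ge3$, we truncate $f$. Put $Y_t(r)=\mu_t[u_0u_r]$. Eq. 14 gives

$$\partial_tY_t=-2Y_t+2\,\eta*Y_t+\mu_t[\Gamma(u_0,u_r)].$$

Only intersecting monomials of $u_0$ and $u_r$ contribute to $Y_0(r)$ and to $\Gamma(u_0,u_r)$. By Proposition 1, both are therefore $O(e^{-|r|})$. Gronwall's inequality in the norm $\sup_re^{|r|}|\cdot|$ gives $|Y_t(r)|\le Ce^{-|r|}$ for all $t$, including the limit $t\to\infty$.

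Now take
$$g=J(\psi\mathbf 1_{|r|\le2\ln N})+z.$$
Replacing $f$ by $g$ changes the mean difference in Eq. 19 by $O(1)$, and $\|g\|_1\le C(\ln N)^d$. By Eq. 12, the distance tends to 1 when $2\gamma t\le\ln N-(2d+1)\ln\ln N$. Since $\gamma=2\lambda-O(1/L)$, this proves (ii).

### 3.3 A cooling pulse

Let $d=2$, and let primes denote objects at inverse temperature $2\beta$. The eigenfunction $f$ remains that at $\beta$.

By Proposition 3 at $2\beta$, the law $\mu=UP'_{t_1}$ has an even log-density of norm $\|\cdot\|_1=O(\beta)$ relative to $\pi'$. The same is then true relative to $\pi$. It remains to choose $t_1$ so that $\mu[f]=0$.

At $t_1=0$, Eq. 16 gives $\mu[f]=-4\beta N(1+O(\beta))<0$. Put $g=\mathcal N^{-1}(f-U[f])$. From $\pi'[\mathcal L'g]=0$ and Eqs. 8, 13 and 16,

$$\pi'[f]-U[f]=\pi'[\mathcal B'g]=U[\mathcal B'g]+O(\beta^2N)=8\beta N+O(\beta^2N).$$

The last equality is the computation in Eq. 25 below, with $2\beta$ in place of $\beta$. Thus $\pi'[f]=4\beta N(1+O(\beta))$.

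By Eq. 11, $|\mu[f]-\pi'[f]|\le CNe^{-1.8t_1}$, so $\mu[f]>0$ at $t_1=\ln(1/\beta)$. Continuity supplies a zero. The last part of Proposition 3, together with Eq. 18, proves (iv). ∎

### 3.4 Energy

The energy is even, so Eq. 11 gives

$$|\mu_t^+[H]-\pi[H]|\le2dNe^{-2(1-C\beta)t}.$$

From the ordered start, the mean energy is therefore within $\sqrt N$ of equilibrium after $\frac18(1+O(\beta))\ln N$ sweeps, counted in Poisson time. This is about half of $\tau_+$, and the total variation distance is then still close to 1. An energy curve that has settled to the scale of its thermal fluctuations thus does not certify equilibration.

## 4 Conclusions

We have obtained the high-temperature equilibration time of the Metropolis algorithm from both standard initial states. A random start gains exactly a factor of two in three or more dimensions. In two dimensions it gains strictly less, owing to a single bound pair that a cooling pulse can cancel.

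The results require small $\beta$ and do not reach the critical region. The two-dimensional deficit is numerically very small, and the pulse length is shown to exist but is not computed.

## Appendix A. Derivation of Eqs. 12 and 13

For $\nu=\mu P_t$,

$$\operatorname{Var}_\nu f=\operatorname{Var}_\mu(P_tf)+\int_0^t\mu P_{t-s}[\Gamma(P_sf,P_sf)]\,ds.$$

By Eq. 11, $|\nabla_xP_sf|\le2e^{-0.9s}\|f\|_1$. This bounds the integral directly, and it bounds the first term through the Efron–Stein inequality. Letting $t\to\infty$ gives the case $\nu=\pi$.

For Eq. 13, put $h=\int_0^\infty P_t(g-\pi[g])\,dt$. Then $\mathcal Lh=g-\pi[g]$, and integrating Eq. 11 gives $|h|_1\le2|g|_0$. Hence

$$\nu[g]-\pi[g]=\frac{\mathcal D(e^\phi,h)}{\pi[e^\phi]}=\frac14\sum_x\nu\big[c_x(e^{\nabla_x\phi}-1)\nabla_xh\big].$$

The claim follows from $|\nabla_x\phi|\le2\|\phi\|_1$ and $\sum_x\sup|\nabla_xh|\le2|h|_1$.

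## Appendix B. Derivation of Eq. 14

Given $v_0$, let $\eta(y)$ be the coefficient of $\sigma_y$ in $\mathcal B(\sigma_0+v_0)$. Let $\Pi$ retain the terms of degree at least 3. Eq. 14 is then equivalent to

$$v_0=(\mathcal N-1)^{-1}\Big(\Pi\mathcal B(\sigma_0+v_0)-\sum_y\eta(y)v_y\Big).$$

By Eq. 10, both $[\mathcal B(\sigma_0+v_0)]$ and $\sum_ye^{3|y|}|\eta(y)|$ are at most $C\beta(1+[\mathcal Nv_0])$. Also $[v_y]\le e^{3|y|}[v_0]$, and $\mathcal N(\mathcal N-1)^{-1}$ has norm at most $3/2$ on the range of $\Pi$.

The right side is therefore a contraction on the ball $[\mathcal Nv_0]\le1$ of odd functions in the range of $\Pi$, with image of size $O(\beta)$. Its fixed point is symmetric by uniqueness. Eqs. 8 and 9 give the stated expansion of $\eta$, and

$$v_0=\frac{\beta m}2\,\sigma_0\sum_{\{y,z\}\subset\Lambda_0\setminus\{0\}}\sigma_y\sigma_z+(\text{degree}\ge5)+O(\beta^2).\tag{20}$$

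Summing Eq. 14 over $x$ gives $\mathcal Lu=\lambda u$.

Consider any invariant odd eigenfunction with eigenvalue $E\le1$. Write it as a multiple of $u$ plus a remainder $z$ of degree at least 3. Projecting the eigenvalue equation along $u$ and using Eq. 10 gives $\frac23\|z\|_1\le C\beta\|z\|_1$, so $z=0$. Nonzero even eigenvalues are at least $2-C\beta$ by Eq. 11. Hence $\lambda$ is the smallest nonzero eigenvalue on invariant functions.

## Appendix C. Derivation of Eqs. 15 and 16

We work with invariant even functions modulo constants. All functions on $V$ are symmetric about $0$. Put

$$\|g\|_*=\frac1N\sum_{A\ne\emptyset}e^{\operatorname{diam}A}|\hat g(A)|,\qquad|\psi|_*=\sum_re^{|r|}|\psi(r)|.$$

**Step I. A basis of pairs.** Let $J_0$ be $J$ with $u_x$ replaced by $\sigma_x$. Since

$$\operatorname{diam}(A\triangle B)\le|r|+2\rho_0(A)+2\rho_r(B),$$

Proposition 1 gives $\|J\psi-J_0\psi\|_*\le C\beta|\psi|_*$.

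A Neumann series now shows that each $g$ has a unique decomposition $g=J(\Pi_2g)+\Pi_4g$. Here $\Pi_2g$ is a function on $V\setminus\{0\}$, and $\Pi_4g$ contains only degrees at least 4. Both maps are bounded in the starred norms. If the quadratic part of $g$ is $J_0\xi$, then $|\Pi_2g-\xi|_*\le C\beta\|g\|_*$.

**Step II. The interaction.** Let $\psi^\circ=\psi\mathbf 1_{r\ne0}$. The product rule and Eq. 14 give

$$\mathcal LJ\psi=J(2\psi-2\eta*\psi^\circ)+R\psi,$$

$$R\psi=-\sum_x\Big(2(\eta*\psi^\circ)(0)\,u_x^2+\sum_{r\ne0}\psi(r)\,\Gamma(u_x,u_{x+r})\Big).$$

Since $u_x^2=1+O(\beta)$, the first term contributes $O(\beta^2)\|\psi\|_\infty$ to $\|R\psi\|_*$.

For the second term, use

$$\Gamma(\sigma_A,\sigma_B)=2\sigma_A\sigma_B\sum_{y\in A\cap B}c_y.$$

A nonzero term of $\Gamma(u_0,u_r)$ requires $|r|\le\rho_0(A)+\rho_r(B)$. Its monomials have diameter at most $2\rho_0(A)+2\rho_r(B)+2$. The weights $e^{3\rho}$ thus leave a summable factor $e^{-|r|}$, and $\mathcal N$ in Proposition 1 absorbs the factor $|A\cap B|$. For $r\neq0$, at least one factor must come from $v$. Therefore

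$$\|R\psi\|_*\le C\beta\|\psi\|_\infty.$$

To first order in $\beta$, Eq. 20 shows that the quadratic part of $\Gamma(\sigma_x,v_y)$, for $x\neq y$, vanishes unless $x\sim y$. In that case it equals $\beta m\,\sigma_y\sum_{z\sim y,\,z\ne x}\sigma_z$. Summing over both orders of each pair and using $(2d-1)m=a$, we get

$$\Pi_2R\psi=-2\beta a\,\psi(e_1)\mathbf 1_{|r|=1}+O(\beta^2)\|\psi\|_\infty\quad\text{in }|\cdot|_*.\tag{21}$$

**Step III. Elimination of higher degrees.** Let $0<E<2\lambda$, and write $E=2\lambda-4d\beta s$. The equation $(\mathcal L-E)(J\psi+z)=0$, with $z$ of degree at least 4, splits into

$$(\mathcal N-E)z=\Pi_4\mathcal Bz-\Pi_4R\psi,$$

$$(2-E)\psi-2\eta*\psi^\circ+\Pi_2R\psi-\Pi_2\mathcal Bz=0\qquad(r\ne0).$$

By Eq. 10, the first equation determines $z$ uniquely. The solution is linear in $\psi$, continuous in $E$, and satisfies $\|\mathcal Nz\|_*\le C\beta\|\psi\|_\infty$. Hence $|\Pi_2\mathcal Bz|_*\le C\beta^2\|\psi\|_\infty$.

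The value $\psi(0)$ is still free. We set

$$\psi(0)=a\,\psi(e_1).\tag{22}$$

With this choice, replacing $\eta*\psi^\circ$ by $\eta*\psi$ absorbs the main term of Eq. 21.

Define $\omega$ by $1-\hat\eta(k)=\lambda+2d\beta\,\omega(k)$, where $\hat\eta$ is the spatial Fourier transform. Put $\varepsilon(k)=1-\frac1d\sum_i\cos k_i$. Since $1-\cos(k\cdot y)\le C|y|^2\varepsilon(k)$, Proposition 1 gives

$$\omega=(1+O(\beta))\,\varepsilon\quad\text{uniformly in }k.$$

Regard $\omega$ as a convolution operator. The remaining equation becomes

$$(\omega+s)\psi=\kappa\delta_0+\beta\,\Xi_s\psi\tag{23}$$

for some number $\kappa$. Here $\Xi_s$ is linear, continuous in $s$, and satisfies $|\Xi_s\psi|_*\le C\|\psi\|_\infty$. Since $\kappa$ is free, we may define $(\Xi_s\psi)(0)$ so that $\sum_r(\Xi_s\psi)(r)=0$.

**Step IV. A scalar equation.** The function $\Xi_s\psi$ is symmetric and has zero sum, so its Fourier transform is bounded by $C\varepsilon(k)\|\psi\|_\infty$. Consequently,

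$$\|(\omega+s)^{-1}\Xi_s\psi\|_\infty\le C\|\psi\|_\infty$$

uniformly in $s>0$ and $L$.

Let $G_s=(\varepsilon+s)^{-1}\delta_0$. Then $\|G_s\|_\infty=G_s(0)$, and $(\omega+s)^{-1}\delta_0$ differs from $G_s$ by $O(\beta)G_s(0)$ in the supremum norm. Eq. 23 therefore has the unique solution $\kappa\psi_s$, where $\psi_s$ is continuous in $s$ and

$$\|\psi_s-G_s\|_\infty\le C\beta\,G_s(0).$$

By Eq. 22, $E$ is an eigenvalue exactly when $s$ is a zero of

$$D(s)=\frac{\psi_s(0)-a\psi_s(e_1)}{G_s(0)}=1-a\,p_L(s)+O(\beta).\tag{24}$$

Each such eigenvalue is simple. Here $p_L(s)=G_s(e_1)/G_s(0)$, which by the strong Markov property is the analogue of $p(s)$ on the torus. A walk on $\mathbb Z^d$ needs at least $L-1$ steps to reach another periodic image of the origin, so

$$p(s)\le p_L(s)\le p(s)+(1+s)^{1-L}.$$

**Step V. The zeros.** We have $p_L(0^+)=1$, $p_L(s)\le(1+s)^{-1}$ and $a\ge3/2$. Thus $D$ is negative near $0$ and positive for $s\ge2a$. Its largest zero $\bar s$ gives $\gamma$.

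Let $d=2$. For $s\le s_*/2$, we have $ap_L(s)\ge ap(s_*/2)>1$, so there is no zero in this range. For larger $s$, the difference $p_L-p$ is exponentially small in $L$. Since $p'(s_*)<0$, every zero equals $s_*+O(\beta)$.

Let $d\ge3$. Put $\Omega=\sum_i(1-\cos k_i)$, and let $\langle\cdot\rangle$ denote the average over $[-\pi,\pi]^d$. The divergence of the field $(\sin k_i/\Omega)_i$ averages to zero, because its flux through a small sphere about the origin vanishes in the limit. Using $\sum_i\sin^2k_i\le2\Omega-\Omega^2/d$, we obtain

$$d\langle\Omega^{-1}\rangle-1=\Big\langle\Omega^{-2}\sum_i\sin^2k_i\Big\rangle\le2\langle\Omega^{-1}\rangle-\frac1d.$$

The expected number of visits to the origin is therefore $d\langle\Omega^{-1}\rangle\le(d-1)/(d-2)$, which gives $p(0^+)\le1/(d-1)$.

Now $a=15/8$ for $d=3$, and $a\le\sqrt{2d}$ in general. Hence $ap(0^+)\le0.95$ for every $d\ge3$. At a zero of $D$, it follows that $a(1+s)^{1-L}\ge0.04$, so $s\le C/L$. This proves Eq. 15.

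**Step VI. The eigenfunction.** At a zero, $\psi_s(e_1)=\psi_s(0)/a$ is comparable to $\|\psi_s\|_\infty$. We may thus normalize $\psi(e_1)=1$, with $\|\psi\|_\infty\le C$. Choose the constant in $f$ so that $\pi[f]=0$. Then $\mathcal Lf=Ef$ exactly.

A monomial $\sigma_{A\triangle B}$ of $u_0u_r$ with diameter at most 2 requires $|r|\le2+\rho_0(A)+\rho_r(B)$. On nonempty sets of diameter at most 2, the coefficients of $f$ therefore equal those of $J_0\psi$ up to $O(\beta)$. In particular, they are bounded, and $\hat f(\{0,e_1\})=2+O(\beta)$.

Next, $U[\mathcal B\sigma_A]=\sum_{x\in A}\hat b_x(A)$. By Eq. 8, only edges $A$ contribute at first order. Any invariant $g$ with bounded coefficients on nonempty sets of diameter at most 2 thus satisfies

$$U[\mathcal Bg]=2d\beta N\,\hat g(\{0,e_1\})+O(\beta^2N).\tag{25}$$

Since $EU[f]=U[\mathcal Lf]=-U[\mathcal Bf]$ and $E=2+O(\beta)$, Eq. 16 follows.

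Finally, let $d=2$. The kernel of $(\varepsilon+s_*)^{-1}$ has $\ell^1$ norm $1/s_*$, and that of $\omega-\varepsilon$ has $\ell^1$ norm $O(\beta)$. At every zero, Eq. 23 therefore gives $\psi=\psi_*+O(\beta)$ in $\ell^1$, where $\psi_*=G_{s_*}/G_{s_*}(e_1)$. Hence

$$\|f-J_0\psi_*\|_1\le C\beta,\qquad\|f\|_1\le C.$$

By Eq. 13 and Parseval's identity,

$$\mathcal D(f,f)\ge\frac N8\big(U[(\nabla_0f)^2]-C\beta\big)\ge N.$$

Two different zeros would give $\mathcal D$-orthogonal eigenfunctions $f$ and $\tilde f$. These would satisfy $2N\le\mathcal D(f-\tilde f,f-\tilde f)\le C\beta^2N$, which is impossible. This completes the proof of Proposition 2.

## Appendix D. Derivation of Eq. 17

By reversibility, $F_t=e^{\phi_t}$ solves $\partial_tF_t=-\mathcal LF_t$. Hence

$$\partial_t\phi_t=-\mathcal L\phi_t+Q_t,\qquad Q_t=\frac12\sum_xc_x\big(e^{\nabla_x\phi_t}-1-\nabla_x\phi_t\big).$$

We have $|\nabla_0\phi|_0=2\|\phi\|_1$ and $|\nabla_0\phi|_1=2\|\phi\|_2$. Expanding the exponential and using $|A\triangle B|\le|A|+|B|$ gives

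$$\|Q_t\|_1\le C\|\phi_t\|_1\|\phi_t\|_2\quad\text{while }\|\phi_t\|_1\le1.$$

For small initial data, Eq. 10 then yields $\frac d{dt}\|\phi_t\|_1\le-0.9\|\phi_t\|_2$ at all times. Since $\|\phi_t\|_2\ge q\|\phi_t\|_1$, it follows that

$$\|\phi_t\|_1\le e^{-0.9qt}\|\phi_0\|_1,\qquad\int_0^\infty e^{0.8qt}\|\phi_t\|_2\,dt\le10\|\phi_0\|_1.$$

Consequently, $\int_0^\infty e^{1.7qt}\|Q_t\|_1\,dt\le C$.

Both $\phi_t$ and $Q_t$ are invariant, and they are even when $q=2$. Since $\theta\le q$, Duhamel's formula and the spectral theorem give

$$\mathcal D(\phi_t,\phi_t)^{1/2}\le e^{-\theta t}\sqrt N\Big(\|\phi_0\|_1+\int_0^te^{\theta s}\|Q_s\|_1\,ds\Big)\le C\sqrt N\,e^{-\theta t}.\tag{26}$$

Let $\nu_t\propto\pi e^{2\phi_t}$. Applying Eq. 13 to $(\nabla_0\phi_t)^2$, we obtain

$$-\frac d{dt}\ln\pi[F_t^2]=\frac N2\,\nu_t\big[c_0(e^{\nabla_0\phi_t}-1)^2\big]\le C\,\mathcal D(\phi_t,\phi_t)+CN\|\phi_t\|_1^3.$$

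The right side is at most $CNe^{-2\theta t}$, because $2.7q>2\theta$. Integrating from $t$ to $\infty$ proves Eq. 17.

Now suppose that $d=2$, $\phi_0$ is even and $\mu[f]=0$. By Proposition 2, the component of $\phi_t$ orthogonal to $f$ satisfies Eq. 26 with $\theta=2\lambda$. For the component along $f$, Eq. 13 gives

$$0=\gamma\,\mu P_t[f]=\frac N4\,\mu P_t\big[c_0(e^{\nabla_0\phi_t}-1)\nabla_0f\big]=\mathcal D(\phi_t,f)+O\big(N\|\phi_t\|_1^2\big).$$

Its contribution to $\mathcal D(\phi_t,\phi_t)$ is therefore

$$\frac{\mathcal D(\phi_t,f)^2}{\mathcal D(f,f)}\le CNe^{-7.2t}.$$

Thus Eq. 26, and hence Eq. 17, holds with $\theta=2\lambda$.

## Appendix E. Derivation of Eq. 18

The distance $\|\mu K^n-\pi\|_{\rm TV}$ is nonincreasing in $n$. By time $2n/N+2$, the number of attempts is Poisson with mean $n+N$. It is below $n$ with probability at most $(n+N)/N^2$. This gives the first inequality.

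For the second, we first bound the spectrum of $K$ away from $-1$. For any $g$,

$$N\pi[g(I+K)g]=\sum_x\pi\Big[\tfrac12c_x\big(g(\sigma)+g(\sigma^x)\big)^2+2(1-c_x)g(\sigma)^2\Big].$$

Given $x$ and $\sigma$, at most $2d$ flips align all neighbors of $x$ with $\sigma_x$. In the resulting configuration $\sigma'$, we have $1-c_x=1-e^{-4d\beta}$. By the Cauchy–Schwarz inequality, $g(\sigma)^2$ is at most $C$ times the sum of $g(\sigma')^2$ and the terms $(g(\zeta)+g(\zeta'))^2$ over the steps $\zeta\to\zeta'$ of this path.

The Gibbs weights along the path are comparable, and each term is used by boundedly many pairs $(x,\sigma)$. Summing gives $\pi[g^2]\le C_\beta\,\pi[g(I+K)g]$. All eigenvalues of $K$ are therefore at least $-1+1/C_\beta$.

Finally, expand $d\mu/d\pi$ in eigenfunctions. Nonnegative eigenvalues $1-2E/N$ satisfy $(1-2E/N)^{2n}\le e^{-4En/N}$, so the nontrivial ones contribute at most $\chi^2(\mu P_{2n/N})$. The negative eigenvalues contribute at most

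$$\frac{(1-1/C_\beta)^{2n}}{\min_\sigma\pi(\sigma)}\le e^{CN-c_\beta n}.$$

## References

1. A. Shekaari and M. Jafari, *Theory and simulation of the Ising model*, arXiv:2105.00841 (2021).
2. N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller and E. Teller, J. Chem. Phys. **21**, 1087 (1953).
3. E. Lubetzky and A. Sly, *Cutoff for the Ising model on the lattice*, Invent. Math. **191**, 719 (2013).
4. E. Lubetzky and A. Sly, *Information percolation and cutoff for the stochastic Ising model*, J. Amer. Math. Soc. **29**, 729 (2016).
5. E. Lubetzky and A. Sly, *Universality of cutoff for the Ising model*, Ann. Probab. **45**, 3664 (2017).
6. E. Lubetzky and A. Sly, *Fast initial conditions for Glauber dynamics*, arXiv:1701.06042.
7. R. Holley and D. Stroock, *Applications of the stochastic Ising model to the Gibbs states*, Commun. Math. Phys. **48**, 249 (1976).
8. R. A. Minlos, *Invariant subspaces of the stochastic Ising high temperature dynamics*, Markov Process. Related Fields **2**, 263 (1996).
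9. B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Phys. **97**, 279 (1976).
10. E. L. Lakshtanov and R. A. Minlos, *The spectrum of two-particle bound states for the transfer matrices of Gibbs fields (an isolated bound state)*, Funktsional. Anal. i Prilozhen. **38**(3), 52 (2004).
11. P. A. Faria da Veiga, M. O'Carroll, E. Pereira and R. Schor, *Spectral analysis of weakly coupled stochastic lattice Ginzburg–Landau models*, Commun. Math. Phys. **220**, 377 (2001).
12. A. C. D. van Enter, R. Fernández, F. den Hollander and F. Redig, *Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures*, Commun. Math. Phys. **226**, 101 (2002).
13. Y. Peres and P. Winkler, *Can extra updates delay mixing?*, Commun. Math. Phys. **323**, 1007 (2013).
14. A. Gal and O. Raz, *Precooling strategy allows exponentially faster heating*, Phys. Rev. Lett. **124**, 060602 (2020).
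15. T. M. Liggett, *Interacting Particle Systems*, Chapter III (Springer, 1985).
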